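\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the pointwise estimate\\ in homogenization of the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_\e$ solve a smooth elliptic system in a smooth, uniformly convex domain $D\subset\R^d$, with periodic $C^1$ Dirichlet data $g(x/\e)$, and let $u_0$ be the homogenized solution. Aleksanyan, Shahgholian and Sj\"olin showed that
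$$
|u_\e(x)-u_0(x)|\le C_\kappa\,\e^{(d-1)/2}\,d(x)^{-\kappa},\qquad \kappa>d-1,
$$
with $d(x)=\operatorname{dist}(x,\partial D)$. We prove this by applying one integration by parts formula, valid on the whole boundary, $d-1$ times. The oscillatory integral is not decomposed, and no stationary phase theorem is used. The argument also gives the endpoint $\kappa=d-1$, which is optimal.
\end{abstract}

\section{Introduction and main results}

When the Dirichlet data of an elliptic problem oscillate rapidly, the solution averages the oscillations away from the boundary, at a speed that depends on the shape of the boundary. For the qualitative theory see \cite{KLS}. Convergence rates for the harder problem in which the coefficients oscillate too can be found in \cite{GM}, \cite{AKMP} and \cite{Z}. Here the operator is fixed.

The difficulty is already visible for harmonic functions. If the data consist of a single wave $e^{i\xi\cdot y}$, the solution is
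\begin{equation}\label{model}
\int_{\partial D}P(x,y)\,e^{i\xi\cdot y}\,d\sigma(y),
\end{equation}
with $P$ the Poisson kernel. Curvature makes this integral decay as $|\xi|\to\infty$, but the amplitude becomes singular as $x$ approaches the boundary, and both effects must be measured at once.

Aleksanyan, Shahgholian and Sj\"olin \cite{ASS1} do this by cutting the boundary into pieces of size comparable to $\operatorname{dist}(x,\partial D)$. Each piece is written as a graph and rescaled, and a case analysis reduces matters to van der Corput's lemma and H\"ormander's stationary phase theorem. Their sequel \cite{ASS2}, on $L^p$ rates, integrates by parts directly, using local graphs, a decomposition into cones, and a cutoff around the critical point. The purpose of this note is to estimate \eqref{model} in one piece.

The setting is that of \cite{ASS1}. Let $D\subset\R^d$, $d\ge2$, be a bounded domain with boundary $\Gamma$. For real coefficients $A=(A^{\alpha\beta}_{ij})$, where $1\le\alpha,\beta\le d$ and $1\le i,j\le N$, put
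$$
(\cL u)_i=-\partial_\alpha\big(A^{\alpha\beta}_{ij}(x)\,\partial_\beta u_j\big),
$$
repeated indices being summed. Given $g:\R^d\to\mathbb C^N$ and $0<\e\le1$, let $u_\e\in H^1(D)$ be the weak solution of
\begin{equation}\label{problem}
\cL u_\e=0\ \text{ in }D,\qquad u_\e(x)=g(x/\e)\ \text{ on }\Gamma .
\end{equation}
The homogenized problem has the constant data $\overline g=\int_{\T^d}g$, so its solution is $u_0\equiv\overline g$.

\subsection{Assumptions}
The following hypotheses are in force throughout.
\begin{itemize}
\item[i] (Periodicity) $g$ is $\Z^d$-periodic.
\item[ii] (Ellipticity) For some $c>0$, all $x$ and all $\eta\in\R^{d\times N}$,
$$c^{-1}|\eta|^2\le A^{\alpha\beta}_{ij}(x)\,\eta^i_\alpha\eta^j_\beta\le c|\eta|^2 .$$
\item[iii] (Convexity) $D$ is convex, and the principal curvatures of $\Gamma$ have a positive lower bound.
\item[iv] (Smoothness) $g$ is of class $C^1$, while $A$ and $\Gamma$ are smooth. We write $C^\infty$ for convenience. Only a finite number of derivatives, depending on $d$, is used.
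\end{itemize}

Write $d(x)=\operatorname{dist}(x,\Gamma)$.

\begin{theorem}[Pointwise estimate]\label{pointwise}
There is a constant $C$, depending only on $D$ and $A$, such that
\begin{equation}\label{main}
|u_\e(x)-u_0(x)|\le C\,\|\nabla g\|_{L^2(\T^d)}\,\frac{\e^{(d-1)/2}}{d(x)^{d-1}},\qquad x\in D .
\end{equation}
In particular, $|u_\e(x)-u_0(x)|\le C_\kappa\,\e^{(d-1)/2}d(x)^{-\kappa}$ in $D$ for every $\kappa>d-1$.
\end{theorem}

The second assertion is \cite[Theorem 1.1]{ASS1}. It follows from the first because $d(x)\le\diam D$, and it is false for $\kappa<d-1$ (Remark \ref{sharp}). We also recover the corollary drawn in \cite[Theorem 1.2]{ASS1}.

\begin{theorem}[$L^p$ estimate]\label{Lp}
If $1\le p<\infty$ and $\kappa<1/(2p)$, then $\|u_\e-u_0\|_{L^p(D)}\le C_\kappa\,\e^\kappa$, with $C_\kappa$ independent of $\e$.
\end{theorem}

\medskip
\noindent{\bf Ideas in the proof:}
Let $V$ be the tangential part of $\xi/|\xi|$ along $\Gamma$. The operator $1-iV\cdot\nabla$ multiplies $e^{i\xi\cdot y}$ by $q=1+|\xi||V|^2$. Since $q$ never vanishes, we can integrate by parts on all of $\Gamma$, critical points included. Each integration improves the bound on the amplitude by the factor
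$$
\frac1q+\frac{1}{|\xi|^{1/2}|x-y|}.
$$
The first term accounts for the critical points and the second for the singularity of the kernel. After exactly $d-1$ steps, both contribute $O(|\xi|^{-(d-1)/2}d(x)^{1-d})$ to the integral, for every $x$ and $\xi$.

Several ingredients are borrowed. The reduction to \eqref{model} and the summation of Fourier coefficients come from \cite{ASS1}. Integration by parts with a denominator of the form $1+\lambda|\nabla\Phi|^2$ is a known device for dispersive estimates; see \cite[Chapter 8]{BCD}. Our use of the Gauss map corresponds to the substitution $\eta=\nabla\Phi$ in \cite{ABZ}. The kernel bounds are known as well (\cite{DM}, \cite[Lemma 2.1]{ASS1}). We derive them from $L^2$ theory, for all $d\ge2$ at once, using an averaged Green function as in \cite{GW} and duality as in \cite{AL}, \cite{HK}. What this note adds is the observation that the global integration by parts, with the singular amplitude tracked pointwise, replaces both the localization and the stationary phase theorem.

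\section{Preliminaries}

\subsection{Notation}
We put $n=d-1$. The outward unit normal $\nu$ of $\Gamma$ is extended smoothly to $\overline D$, and $\sigma$ is surface measure. The dot product is bilinear, $\nabla^k$ is the array of derivatives of order $k$, and $\cL^*$ is the formal adjoint of $\cL$. We write
$$
a(u,v)=\int_D A^{\alpha\beta}_{ij}\,\partial_\beta u_j\,\partial_\alpha v_i\,dx .
$$
Unless stated otherwise, constants $C$ depend only on $D$, $A$ and their subscripts.

\subsection{Preliminary tools}
Since $\sigma(\Gamma\cap B(x,t))\le Ct^n$, summing over the shells $2^kd(x)\le|x-y|<2^{k+1}d(x)$, $k\ge0$, gives
\begin{equation}\label{shells}
\int_\Gamma\frac{d\sigma(y)}{|x-y|^{n+s}}\le \frac{C_s}{d(x)^{s}},\qquad x\in D,\ s>0 .
\end{equation}

From elliptic theory we need only the following textbook facts, which hold for both $\cL$ and $\cL^*$ (see \cite[Chapter 4]{M}). Weak solutions of $\cL u=0$ are smooth in the interior. For $F\in L^2(D)$ there is a unique $w\in H^1_0(D)$ with $\cL w=F$, and it is smooth up to the boundary wherever $F$ is. If $F=0$ in $D\cap B(z,s)$, where $z\in\overline D$ and $0<s\le\diam D$, then
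\begin{equation}\label{local}
|\nabla^k w(z)|\le C_k\,s^{-k-d/2}\,\|w\|_{L^2(D\cap B(z,s))},\qquad k\ge0 .
\end{equation}
This is the local $H^m$ estimate followed by Sobolev's embedding, after rescaling the ball to unit size. The constant is uniform because the rescaled coefficients and boundaries have uniformly bounded derivatives.

The first lemma constructs a Poisson kernel averaged near $x$.

\begin{lem}\label{kernel}
Let $x\in D$, and let $\psi\in C_0^\infty(B(x,d(x)/4);\R^N)$ satisfy $\|\psi\|_{L^1}\le1$. There is $P\in C^\infty(\overline D;\R^N)$ such that
\begin{equation}\label{repr}
\int_D\psi\cdot u=\int_\Gamma P\cdot u\,d\sigma\qquad\text{whenever }u\in H^1(D),\ \cL u=0,
\end{equation}
and
\begin{equation}\label{Pbound}
|\nabla^kP(y)|\le C_k\,|x-y|^{-n-k},\qquad y\in\Gamma,\ k\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $v\in H^1_0(D)$ solve $\cL^*v=\psi$, and put $P_j=-\nu_\beta A^{\alpha\beta}_{ij}\partial_\alpha v_i$. Since $a(u,v)=0$, identity \eqref{repr} is Green's formula.

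Fix $y\in\Gamma$ and set
$$
r=|x-y|,\qquad U=D\cap B(y,r/4),\qquad W=D\cap B(y,2r),\qquad M=\|v\|_{L^2(U)} .
$$
Let $w\in H^1_0(D)$ solve $\cL w=v\mathbf 1_U$. By convexity, the extension of $w$ by zero vanishes on one side of the tangent plane at $y$. Integrating in the normal direction gives $\|w\|_{L^2(W)}\le2r\|\nabla w\|_{L^2(D)}$. Hence
$$
\|w\|_{L^2(W)}^2\le Cr^2a(w,w)=Cr^2\int_U v\cdot w\le Cr^2M\,\|w\|_{L^2(W)},
$$
that is, $\|w\|_{L^2(W)}\le Cr^2M$. For $z\in\supp\psi$, the ball $B(z,r/4)$ lies in $B(x,r/2)$, so it misses $U$ and is contained in $B(y,2r)$. Thus \eqref{local} gives $|w(z)|\le Cr^{2-d/2}M$, and
$$
M^2=a(w,v)=\int_D\psi\cdot w\le Cr^{2-d/2}M .
$$
So $M\le Cr^{2-d/2}$. As $\cL^*v=0$ in $U$, a second use of \eqref{local} yields $|\nabla^kv(y)|\le C_kr^{2-d-k}$. The product rule and $r\le\diam D$ now give \eqref{Pbound}.
\end{proof}

The second lemma contains all the cancellation.

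\begin{lem}\label{osc}
Let $x\in D$, and let $f\in C^\infty(\overline D)$ satisfy $|\nabla^kf(y)|\le|x-y|^{-n-k}$ for $y\in\Gamma$ and $0\le k\le n$. Then, for every $\lambda>0$ and every unit vector $\omega$,
$$
\left|\int_\Gamma f(y)\,e^{i\lambda\omega\cdot y}\,d\sigma(y)\right|\le C\lambda^{-n/2}d(x)^{-n}.
$$
\end{lem}

\begin{proof}
On $\Gamma$ define
$$
E=e^{i\lambda\omega\cdot y},\qquad V=\omega-(\omega\cdot\nu)\nu,\qquad X=V\cdot\nabla,\qquad q=1+\lambda|V|^2 .
$$
Since $V\cdot\omega=|V|^2$, we have $(1-iX)E=qE$. The field $V$ is tangent to the closed surface $\Gamma$, so by the divergence theorem the transpose of $X$ is $-X-\dv_\Gamma V$. Integrating by parts $n$ times, we obtain
\begin{equation}\label{parts}
\int_\Gamma fE\,d\sigma=\int_\Gamma(T^nf)E\,d\sigma,\qquad\text{where } Th=(1+i\dv_\Gamma V+iX)\Big(\frac hq\Big).
\end{equation}

To bound $T^nf$, note first that for $0\le j\le n$
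\begin{equation}\label{stable}
|X^jV|\le C|V|,\qquad |X^jq|\le Cq,\qquad |X^j(1/q)|\le C/q .
\end{equation}
Indeed, for $j\ge1$ we have $X^jV=V\cdot\nabla(X^{j-1}V)$, and the derivatives of $V$ are bounded uniformly in $\omega$. The second inequality follows from the first by the product rule. The third holds because $X^j(1/q)$ is $1/q$ times a fixed polynomial in the quotients $X^lq/q$, $l\le j$.

With $r=|x-y|$, we claim that
\begin{equation}\label{induction}
|X^jT^kf|\le C\,r^{-n}q^{-k}\Big(1+\frac{|V|}r\Big)^{j+k},\qquad j+k\le n .
\end{equation}
For $k=0$, the function $X^jf$ is a sum of terms $\nabla^lf\,[X^{j_1}V,\dots,X^{j_l}V]$ with $l+j_1+\dots+j_l=j$, and each is at most $Cr^{-n-l}|V|^l$ in modulus. For the inductive step, $X^jT^{k+1}f$ is a sum, with bounded coefficients, of products $X^l(1/q)\,X^{m}T^kf$ with $l+m\le j+1$. Applying \eqref{stable} to the first factor and the inductive hypothesis to the second proves the claim.

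Take $j=0$ and $k=n$ in \eqref{induction}. Since $|V|/q\le\lambda^{-1/2}$ and $r\ge d(x)$,
$$
|T^nf|\le \frac{C}{r^{n}}\Big(\frac1q+\frac1{\lambda^{1/2}r}\Big)^n\le \frac{C}{d(x)^{n}q^{n}}+\frac{C}{\lambda^{n/2}r^{2n}} .
$$
By \eqref{shells}, the last term has integral at most $C\lambda^{-n/2}d(x)^{-n}$. For the other term, observe that $|V|=\sin\theta$, where $\theta$ is the angle between $\nu$ and $\omega$. By (iii), the Gauss map $\nu:\Gamma\to S^n$ is a diffeomorphism whose Jacobian, the product of the principal curvatures, is bounded below. Therefore
$$
\int_\Gamma\frac{d\sigma}{q^{n}}\le C\int_0^{\pi/2}\frac{\sin^{n-1}\theta\,d\theta}{(1+\lambda\sin^2\theta)^n}
\le C\int_0^\infty\frac{\theta^{n-1}\,d\theta}{(1+\lambda\theta^2)^n}\le C\lambda^{-n/2}.
$$
Thus $\int_\Gamma|T^nf|\,d\sigma\le C\lambda^{-n/2}d(x)^{-n}$, and \eqref{parts} finishes the proof.
\end{proof}

\section{Proofs of the theorems}

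\noindent\textbf{Proof of Theorem \ref{pointwise}.}
Fix $x\in D$, and take $\psi$ and $P$ as in Lemma \ref{kernel}. Then
\begin{equation}\label{difference}
\int_D\psi\cdot(u_\e-u_0)=\int_\Gamma P(y)\cdot\big(g(y/\e)-\overline g\big)\,d\sigma(y).
\end{equation}
Let $c_m$, $m\in\Z^d$, be the Fourier coefficients of $g$. The Fej\'er means of $g-\overline g$ converge to it uniformly. They are trigonometric polynomials with no constant term, whose coefficients have modulus at most $|c_m|$. By \eqref{Pbound} we may apply Lemma \ref{osc} to a fixed multiple of each component of $P$, with $\lambda\omega=2\pi m/\e$. Doing so term by term and passing to the limit, we get
$$
\left|\int_D\psi\cdot(u_\e-u_0)\right|\le C\,\frac{\e^{n/2}}{d(x)^{n}}\sum_{m\ne0}\frac{|c_m|}{|m|^{n/2}} .
$$
The Cauchy--Schwarz inequality and Parseval's identity give
$$
\sum_{m\ne0}\frac{|c_m|}{|m|^{n/2}}\le\Big(\sum_{m\ne0}|m|^2|c_m|^2\Big)^{1/2}\Big(\sum_{m\ne0}\frac1{|m|^{d+1}}\Big)^{1/2}\le C\|\nabla g\|_{L^2(\T^d)} .
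$$
The constants do not depend on $\psi$. Let $\psi$ run through an approximate identity at $x$, multiplied by a coordinate vector of $\R^N$. As $u_\e$ is continuous at $x$, this proves \eqref{main} for each component. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{Lp}.}
Here constants may also depend on $g$, $p$ and $\kappa$, and we may assume $\kappa>0$. Take absolute values in \eqref{difference} and let $\psi$ concentrate at $x$ as before. By \eqref{Pbound}, \eqref{shells} and $|x-y|\le\diam D$, for every $s>0$,
$$
|u_\e(x)-u_0(x)|\le C\int_\Gamma\frac{d\sigma(y)}{|x-y|^n}\le C_s\,d(x)^{-s}.
$$
Put $\tau=2\kappa/n\in(0,1)$. The geometric mean of \eqref{main} and this bound, with weights $\tau$ and $1-\tau$, is
$$
|u_\e(x)-u_0(x)|\le C_s\,\e^\kappa\,d(x)^{-2\kappa-(1-\tau)s}.
$$
The last factor belongs to $L^p(D)$ once $s$ is so small that $(2\kappa+s)p<1$. \qed

\begin{remark}\label{sharp}
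The exponent $d-1$ of $d(x)$ in \eqref{main} cannot be lowered (a related example appears in \cite{LY}). Take $\cL=-\Delta$, $D=B(e_d,1)$ and $g(y)=\cos2\pi y_d$, so that $u_0=0$. Let $x=\delta e_d$ with $0<\delta<1$. On $\Gamma$ we have $2y_d=|y|^2$ and $|y|\le2|x-y|$. Since $1-\cos t\le2t^{1/4}$ for $t\ge0$,
$$
1-g(y/\e)\le C\e^{-1/4}|x-y|^{1/2},\qquad y\in\Gamma .
$$
The Poisson kernel of the ball is positive, has integral $1$, and is at most $C\delta|x-y|^{-d}$. Hence \eqref{shells} with $s=1/2$ gives $1-u_\e(x)\le C\e^{-1/4}\delta^{1/2}$. For $\delta=c_0\sqrt\e$ with a small fixed $c_0$, it follows that $u_\e(x)\ge1/2$. On the other hand, $\e^{(d-1)/2}\delta^{-\kappa}\to0$ as $\e\to0$ whenever $\kappa<d-1$.
\end{remark}

\end{document}
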